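\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Which Cauchy sequences of graphs and operators\\have an action limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}
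\maketitle

\begin{abstract}
Action convergence, introduced by Backhausz and Szegedy, compares graphs through the way they act on functions. A Cauchy sequence of operators is known to have a limit under equicontinuity assumptions, such as a uniform bound on a $(p,q)$-norm with $p<\infty$. Outside this range, Hrušková constructed limits for sequences obtained from a convergent graph sequence by adding a dominating vertex. We give a necessary and sufficient condition for an arbitrary Cauchy sequence of $P$-operators to have a limit. For matrices and for operators on atomless spaces, bounded $(\infty,1)$-norms suffice. A Cauchy sequence of finite graphs has a limit exactly when its limiting degree distribution has finite mean, and the limit can be taken to be a graphing plus a term accounting for the vertices of very high degree. We also show that a convergent sequence of graphops always has a positivity-preserving limit, and we determine when it has a self-adjoint one. This settles both questions posed by Hrušková.
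\end{abstract}

\section{Introduction}

A theory of graph limits needs a notion of convergence and a supply of objects that convergent sequences can converge to. Dense graphs have graphons \cite{LS}, and graphs of bounded degree have graphings \cite{HLS}. Backhausz and Szegedy \cite{BS} placed both theories, and the densities between them, in a single framework called \emph{action convergence}. This paper determines which sequences have a limit object in that framework.

All functions are real-valued. For a probability space $(\Omega,\mu)$, we write $B(\mu)$ for the closed unit ball of $L^\infty(\mu)$ and $\cD(f_1,\dots,f_k)$ for the joint law of $f_1,\dots,f_k$.

\begin{defi}[$P$-operators and profiles]
A \emph{$P$-operator} is a bounded linear map $A\colon L^\infty(\mu)\to L^1(\mu)$. Its \emph{$k$-profile} $\cS_k(A)$ is the set of laws
\[
\cD_A(f_1,\dots,f_k):=\cD(f_1,\dots,f_k,Af_1,\dots,Af_k),\qquad f_1,\dots,f_k\in B(\mu).
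\]
The \emph{action distance} of two $P$-operators, possibly on different spaces, is
\[
d_M(A,A')=\sum_{k\geq1}2^{-k}d_H\big(\cS_k(A),\cS_k(A')\big),
\]
where $d_H$ is the Hausdorff distance induced by the Lévy--Prokhorov metric. We call $A$ a \emph{limit} of $(A_n)$ if $d_M(A_n,A)\to0$. Operators at distance $0$ are \emph{weakly equivalent}.
\end{defi}

A $P$-operator $A$ is \emph{self-adjoint} if $\int(Af)g=\int(Ag)f$ for all $f,g\in L^\infty$, \emph{positivity-preserving} if $f\geq0$ implies $Af\geq0$, and a \emph{graphop} if it is both. It is \emph{$c$-regular} if $A\one=c\one$. We put $\norm{A}_{p\to q}=\sup_{0\neq f\in L^\infty}\norm{Af}_q/\norm{f}_p$. A finite simple graph is identified with its adjacency operator on the uniform measure on its vertices. This is a graphop whose $(\infty,1)$-norm is the average degree.

Bounded $(\infty,1)$-norms guarantee a Cauchy subsequence \cite{BS}, but the basic existence theorem for limits asks for more.

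\begin{theorem}[Theorem 2.9 in \cite{BS}]\label{thm:BS}
If $p<\infty$ and $q\in[1,\infty]$, then every Cauchy sequence of $P$-operators with bounded $(p,q)$-norms has a limit.
\end{theorem}

Sclosa and Tanzi \cite[Theorem A]{ST} recently proved a nonlinear counterpart. For $L^1$-uniformly continuous self-maps of $B(\mu)$, a Cauchy sequence has a limit in the same class if and only if it is $L^1$-equicontinuous. They also sketch a common generalisation of the two results. Both theorems produce a limit only when a change of the input on a small set has a small effect on the output, and this already fails for stars. As Sclosa and Tanzi note, a limit can still be defined in that example, at the price of continuity. The closest work to ours is that of Hrušková, who constructed such limits for the graphs $G^+$ obtained from a graph $G$ by adding a dominating vertex.

\begin{theorem}[Theorem 1.4 in \cite{Hru}]\label{thm:Hru}
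Suppose that $|V(G_n)|\to\infty$ and that $(G_n)$ has a limit $A$ on a separable space $(\Omega,\mu)$. Then there is a filter of sets of positive measure such that for every maximal such filter $\cU$ extending it, both operators $f\mapsto Af\pm\phi_\cU(f)\one$ are limits of $(G_n^+)$. Here $\phi_\cU$ is integration against the $\{0,1\}$-valued finitely additive measure given by $\cU$.
\end{theorem}

She asked whether every Cauchy sequence of graphops has a limit, and whether a sequence of graphops with a limit always has a positivity-preserving one \cite[Questions 5.1 and 5.2]{Hru}.

We solve the existence problem for all Cauchy sequences, assuming nothing about their form or their norms. For a Cauchy sequence of $P$-operators $A_n$ on spaces $(\Omega_n,\mu_n)$, let $X_k$ be the closed set to which $\cS_k(A_n)$ converges. The answer depends only on $X_1$. We put
\[
M:=\sup_{\eta\in X_1}\int_{\R^2}|y|\,d\eta(x,y)\in[0,\infty].
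\]

\begin{defi}[hubs and collapse]
A Cauchy sequence $(A_n)$ \emph{has hubs} if there are $f_n\in B(\mu_n)$ such that $\norm{f_n}_1\to0$ but $\cD(A_nf_n)\not\to\delta_0$. It \emph{collapses} if the first marginal of every member of $X_1$ has finite support.
\end{defi}

\begin{theorem}\label{thm:main}
A Cauchy sequence $(A_n)$ of $P$-operators has a limit if and only if
\begin{enumerate}[label=(\roman*)]
\item $M<\infty$, and
\item it has no hubs or does not collapse.
\end{enumerate}
In that case it has a limit on a standard probability space which is positivity-preserving if all $A_n$ are, and $c$-regular if all $A_n$ are.
\end{theorem}

Condition (i) holds whenever $\liminf_n\norm{A_n}_{\infty\to1}<\infty$. Condition (ii) holds whenever each $\Omega_n$ is atomless or finite and uniform. On such spaces, therefore, Theorem~\ref{thm:BS} is true for \emph{all} $p$ and $q$. Theorem~\ref{thm:main} answers Hrušková's second question affirmatively. The first has a negative answer, since each of (i) and (ii) can fail for graphops.

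The unusual features of the limits in \cite{Hru} turn out to occur precisely when there are hubs.

\begin{theorem}\label{thm:dichotomy}
Let $(A_n)$ be a sequence of $P$-operators which has a limit.
\begin{enumerate}[label=(\alph*)]
\item Suppose it has no hubs. If all $A_n$ are self-adjoint, then so is every limit. The same holds for being positivity-preserving and for being $c$-regular.
\item Suppose it has hubs. Then no limit is self-adjoint, some limit is not positivity-preserving, and for each $c$ some limit is not $c$-regular.
\end{enumerate}
\end{theorem}

For graphs, we obtain a formula which extends that of Theorem~\ref{thm:Hru} from a single dominating vertex to an arbitrary pattern of high-degree vertices. By a \emph{graphing} we mean a locally finite Borel graph $\cG$ on a standard probability space $(\Omega,\mu)$ whose edge measure $U\mapsto\int|\{y:xy\in E(\cG),\,(x,y)\in U\}|\,d\mu(x)$ on $\Omega^2$ is symmetric. Its degrees need not be bounded.

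\begin{theorem}\label{thm:graphs}
Let $(G_n)$ be a Cauchy sequence of finite graphs with $|V(G_n)|\to\infty$. Its degree distributions converge to a law $\Delta$, and it has a limit if and only if $\Delta$ has finite mean. In that case there are a graphing $\cG$ on an atomless space $(\Omega,\mu)$, a standard probability space $(Y,\sigma)$, a Borel set $N\subseteq\Omega\times Y$ with finite sections $N_x$, and a positivity-preserving linear map $\Phi\colon L^\infty(\mu)\to L^\infty(\sigma)$ with $\Phi\one=\one$, such that both operators
\[
(A^\pm f)(x)=\sum_{xy\in E(\cG)}f(y)\pm\sum_{y\in N_x}(\Phi f)(y)
\]
are limits of $(G_n)$.
\end{theorem}

These results rest on a structure theorem for arbitrary Cauchy sequences, Theorem~\ref{thm:structure}. It says that in the limit, the output has the form $Rf+Hh$. Here $f$ is the visible input, $h$ is a second, freely chosen input on a space $Y$ which carries no mass, and $R$ and $H$ are continuous for bounded convergence in measure. To prove it, we adapt the limit construction of \cite{BS} to get an operator on continuous functions, and then split this operator using Grothendieck's theorem. A $P$-operator is obtained by storing $h$ in the values of $f$ on arbitrarily small sets. This last step develops the idea from \cite{Hru} of letting shrinking sets stand in for a vertex.

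Section~\ref{sec:prelim} collects the tools from probability and Banach space theory. Section~\ref{sec:nolimit} examines conditions (i) and (ii) and gives the two counterexamples. Theorems~\ref{thm:main} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:main}. Section~\ref{sec:graphs} proves Theorem~\ref{thm:graphs} and removes the separability assumption from Theorem~\ref{thm:Hru}. Two open problems are stated in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

A standard probability space is a standard Borel space with a Borel probability measure, which may have atoms. We write $L^0(\mu)$ for the complete metrisable space of measurable functions under convergence in measure, and $\chi_SA$ for the operator $f\mapsto\chi_S\cdot Af$.

The Lévy--Prokhorov metric is complete and metrises weak convergence. We use the standard facts about weak convergence freely \cite{Bil}. For a Cauchy sequence $(A_n)$, every member of $X_k$ is a limit of laws $\eta_n\in\cS_k(A_n)$, and every subsequential limit of such laws lies in $X_k$. A $P$-operator $A$ is a limit if and only if $\overline{\cS_k(A)}=X_k$ for all $k$. Passing to a subsequence does not change the sets $X_k$.

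For any sequence $(A_n)$ of $P$-operators, put
\[
\tau(t):=\sup_n\sup_{f\in B(\mu_n)}\mu_n(|A_nf|>t),\qquad\tau(\infty):=0.
\]

\begin{lemma}\label{lem:tight}
If $(A_n)$ is Cauchy, then $\tau(t)\to0$ as $t\to\infty$. Conversely, if $\tau(t)\to0$, then $(A_n)$ has a Cauchy subsequence.
\end{lemma}
\begin{proof}
Each $\cS_1(A_n)$ is tight by Markov's inequality, hence totally bounded. If the sequence is Cauchy, then for every $\varepsilon>0$ all but finitely many of these sets lie within $\varepsilon$ of one of them. So their union is totally bounded, and it is tight by Prokhorov's theorem.

If $\tau(t)\to0$, then for each $k$ all the $k$-profiles lie in one compact set. The non-empty closed subsets of this set form a compact space under $d_H$, and a diagonal argument gives the subsequence.
\end{proof}

By tightness, a Cauchy sequence has hubs if and only if
\begin{equation}\label{eq:hubs}
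\delta_0\times\nu\in X_1\quad\text{for some }\nu\neq\delta_0.
\end{equation}

\begin{lemma}\label{lem:marginals}
Let $X$ be the closure of a set of laws on $\R^2$ whose first marginals are exactly the laws $\cD(f)$ with $f\in B(\mu)$. The first marginals of all members of $X$ have finite support if and only if $L^\infty(\mu)$ is finite-dimensional. If one of them is uniform on $[-1,1]$, then $\mu$ is atomless.
\end{lemma}
\begin{proof}
If $\dim L^\infty(\mu)=r<\infty$, then each $\cD(f)$ is supported on at most $r$ points. If $\mu$ has an atom of mass $a$, then each $\cD(f)$ has an atom of mass at least $a$. Both are closed conditions on laws on $[-1,1]$. If $L^\infty(\mu)$ is infinite-dimensional, there are disjoint sets $E_1,E_2,\dots$ of positive measure, and the law of $\sum_jj^{-1}\chi_{E_j}$ has infinite support.
\end{proof}

\begin{defi}
A linear map $T\colon L^\infty(\sigma)\to L^0(\mu)$ is \emph{normal} if $Th_j\to0$ in measure whenever $(h_j)$ is bounded in $L^\infty(\sigma)$ and tends to $0$ in measure.
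\end{defi}

Our main external tool is the following.

\begin{theorem}[Grothendieck; Theorem 2.1 in \cite{Pis}]\label{thm:GT}
There is an absolute constant $K_G$ with the following property. For all compact Hausdorff spaces $K,K'$ and every bounded bilinear form $b$ on $C(K)\times C(K')$, there are Radon probability measures $\lambda$ on $K$ and $\lambda'$ on $K'$ such that
\[
|b(f,g)|\leq K_G\norm{b}\norm{f}_{L^2(\lambda)}\norm{g}_{L^2(\lambda')}\quad\text{for all }f,g.
\]
\end{theorem}

The Banach algebra $L^\infty(\mu)$ is isometrically isomorphic to some $C(K)$. So for each $P$-operator $A$ there are positive linear functionals $\ell,\ell'$ on $L^\infty(\mu)$ with $\ell(\one)=\ell'(\one)=1$ and
\begin{equation}\label{eq:GT}
\Big|\int(Af)g\,d\mu\Big|\leq K_G\norm{A}_{\infty\to1}\,\ell(f^2)^{1/2}\,\ell'(g^2)^{1/2}.
\end{equation}
Taking the supremum over $g\in B(\mu)$ gives
\begin{equation}\label{eq:GT1}
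\norm{Af}_1\leq K_G\norm{A}_{\infty\to1}\,\ell(f^2)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:UI}
Let $A$ be a $P$-operator. Then $A(B(\mu))$ is uniformly integrable. For every $\delta>0$, there is a set $S$ with $\mu(S^c)\leq\delta$ and $\norm{\chi_SA}_{\infty\to2}\leq K_G\delta^{-1/2}\norm{A}_{\infty\to1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:GT1}, $A$ factors through a Hilbert space. Thus $A(B(\mu))$ is relatively weakly compact in $L^1(\mu)$, and it is uniformly integrable by the Dunford--Pettis theorem.

Take a maximal disjoint family of sets $E$ with $0<\mu(E)<\delta\ell'(\chi_E)$. It is countable, and its union has measure at most $\delta$. Let $S$ be the complement of the union. By maximality, $\ell'(\chi_E)\leq\mu(E)/\delta$ for all measurable $E\subseteq S$. Hence $\ell'(g^2)\leq\norm{g}_2^2/\delta$ for all $g\in L^\infty(\mu)$ vanishing off $S$, and the bound follows from \eqref{eq:GT} by duality.
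\end{proof}

The norms in a Cauchy sequence can be unbounded, so we also need a version of this bound that involves only $\tau$. It is a form of the Nikishin--Maurey factorisation theorem \cite{Nik,Mau}. Since the uniformity of the constant matters to us, we include a proof, which uses Nikishin's exhaustion argument and Maurey's extrapolation method.

\begin{lemma}\label{lem:NM}
Let $A$ be a $P$-operator, $t>0$ and $0<\varepsilon\leq1$. Suppose that $\mu(|Af|>t)\leq\varepsilon$ for all $f\in B(\mu)$. Then there is a set $S$ with $\mu(S^c)\leq3\varepsilon$ and $\norm{\chi_SA}_{\infty\to2}\leq(6K_G)^3t\varepsilon^{-3/2}$.
\end{lemma}
\begin{proof}
Call a set $E$ \emph{heavy} if $\mu(E)>0$ and some $f_E\in B(\mu)$ satisfies $\mu(E)|Af_E|>t$ almost everywhere on $E$. Let $E_1,E_2,\dots$ be a maximal disjoint family of heavy sets, possibly finite or empty. Choose independent uniform signs in the finite sum $f=\sum_{i\leq r}\pm\mu(E_i)f_{E_i}$, which lies in $B(\mu)$. At almost every point of $E_i$, whatever the other signs are, at least one choice of the $i$th sign gives $|Af|>t$. Averaging over the signs yields $\frac12\sum_{i\leq r}\mu(E_i)\leq\varepsilon$. So $S_0=\Omega\setminus\bigcup_iE_i$ satisfies $\mu(S_0^c)\leq2\varepsilon$.

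Put $A'=\chi_{S_0}A$. For $f\in B(\mu)$ and $s>0$, the set $\{|A'f|>s\}\subseteq S_0$ is not heavy, so its measure is at most $t/s$. If $\norm{\chi_SA'}_{\infty\to2}\leq a$ for some set $S$ and some $a>0$, the Cauchy--Schwarz inequality gives $\norm{\chi_SA'f}_1\leq s+a\sqrt{t/s}$. With $s=t^{1/3}a^{2/3}$, this becomes
\begin{equation}\label{eq:interp}
\norm{\chi_SA'}_{\infty\to1}\leq2t^{1/3}a^{2/3}.
\end{equation}
Let $a(\delta)=\inf\{\norm{\chi_SA'}_{\infty\to2}:\mu(S^c)\leq\delta\}$ and $b=\sup_{0<\delta\leq1}\delta^{3/2}a(\delta)$. By Lemma~\ref{lem:UI}, $b$ is finite. Applying the same lemma to $\chi_SA'$ and using \eqref{eq:interp}, we get
\[
a(2\delta)\leq2K_G\delta^{-1/2}t^{1/3}a(\delta)^{2/3}.
\]
Multiply by $(2\delta)^{3/2}$ and take the supremum over $\delta\leq1/2$. This gives $b\leq2^{5/2}K_Gt^{1/3}b^{2/3}$, so $b<(6K_G)^3t$. It remains to intersect $S_0$ with a set that nearly attains $a(\varepsilon)$.
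\end{proof}

\section{Two sequences without a limit}\label{sec:nolimit}

We begin with the easier direction of Theorem~\ref{thm:main}. In the lemmas of this section, $(A_n)$ is a Cauchy sequence. The first lemma extends \cite[Lemma 2.3]{Hru}, by the same argument.

\begin{lemma}\label{lem:norms}
We have $M\leq\liminf_n\norm{A_n}_{\infty\to1}$. If $A$ is a limit, then $M=\norm{A}_{\infty\to1}<\infty$, and $\norm{A}_{p\to q}\leq\liminf_n\norm{A_n}_{p\to q}$ for all $p,q\in[1,\infty]$.
\end{lemma}
\begin{proof}
For each $q\in[1,\infty]$, the $L^q(\eta)$-norm of the coordinate $y$ is a lower semicontinuous function of $\eta$. The case $q=1$ gives both claims about $M$. Now let $\norm{f}_\infty=1$, and choose $f_n\in B(\mu_n)$ with $\cD_{A_n}(f_n)\to\cD_A(f)$. Then $\norm{Af}_q\leq\liminf_n\norm{A_nf_n}_q$ and $\limsup_n\norm{f_n}_p\leq\norm{f}_p$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:degrees}
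If all $A_n$ are positivity-preserving, then $\cD(A_n\one)$ converges to a law $\Delta$, and $M$ is the mean of $\Delta$.
\end{lemma}
\begin{proof}
We have $|A_nf|\leq A_n\one$ for $f\in B(\mu_n)$. So for every bounded, continuous, non-decreasing $\psi$,
\[
\int\psi(A_n\one)\,d\mu_n=\sup_{\eta\in\cS_1(A_n)}\int\psi(y)\,d\eta\longrightarrow\sup_{\eta\in X_1}\int\psi(y)\,d\eta.
\]
Such functions determine a law, so the tight sequence $\cD(A_n\one)$ converges to some $\Delta$. As $\delta_1\times\Delta\in X_1$, the mean of $\Delta$ is at most $M$. Conversely, $|A_nf|\leq A_n\one$ gives $\int\min(|y|,t)\,d\eta\leq\int\min(y,t)\,d\Delta$ for all $\eta\in X_1$ and $t>0$. Now let $t\to\infty$.
\end{proof}

\begin{proposition}
There is a Cauchy sequence of finite graphs with no limit.
\end{proposition}
\begin{proof}
Let $G_n$ consist of $2^n$ isolated vertices and, for each $1\leq j\leq n$, of $4^{n-j}$ disjoint cliques of size $2^j$. It has $4^n$ vertices, of which a proportion $2^{-j}$ have degree $2^j-1$. The degree distributions are tight, so $\tau(t)\to0$, and Lemma~\ref{lem:tight} gives a Cauchy subsequence. The law $\Delta=\sum_{j\geq1}2^{-j}\delta_{2^j-1}$ has infinite mean, so there is no limit by Lemmas~\ref{lem:norms} and~\ref{lem:degrees}.
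\end{proof}

We turn to condition (ii).

\begin{lemma}\label{lem:ii}
\begin{enumerate}[label=(\alph*)]
\item If $(A_n)$ has a normal limit, then it has no hubs.
\item If $(A_n)$ has a limit, then condition (ii) holds.
\item If each $\Omega_n$ is atomless or finite and uniform, then condition (ii) holds. If moreover no finite size occurs infinitely often, then some member of $X_1$ has first marginal uniform on $[-1,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A$ be a normal limit. If $\cD_A(f_j)\to\delta_0\times\nu$, then $f_j\to0$ in measure, so $\nu=\delta_0$. Thus \eqref{eq:hubs} fails.

(b) If the sequence collapses, then by Lemma~\ref{lem:marginals} any limit acts on a finite-dimensional space. It is therefore normal, and (a) applies.

(c) Suppose some finite size $r$ occurs infinitely often. Along that subsequence $\norm{f}_\infty\leq r\norm{f}_1$, so $\mu_n(|A_nf|>\varepsilon)\leq\tau\big(\varepsilon/(r\norm{f}_1)\big)$. Hence the subsequence has no hubs, and by \eqref{eq:hubs} neither does the whole sequence. Otherwise, there are $f_n\in B(\mu_n)$ whose laws tend to the uniform law. By tightness, $\cD_{A_n}(f_n)$ has a limit point, which lies in $X_1$. So the sequence does not collapse.
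\end{proof}

\begin{proposition}
There is a Cauchy sequence of graphops with $\norm{A_n}_{\infty\to1}\leq2$ and no limit.
\end{proposition}
\begin{proof}
We merge the leaves of the $n$-vertex star into one point. For $n\geq2$, let $\Omega_n=\{0,1\}$ with $\mu_n(\{1\})=1/n$, and put
\[
(A_nf)(0)=f(1),\qquad(A_nf)(1)=(n-1)f(0).
\]
Then $\int(A_nf)g\,d\mu_n=\frac{n-1}{n}\big(f(1)g(0)+f(0)g(1)\big)$, so $A_n$ is a graphop of norm at most $2$. Its $k$-profile is within $1/n$ of $\{\delta_z:z\in[-1,1]^{2k}\}$. So the sequence is Cauchy, collapses and has hubs, and Lemma~\ref{lem:ii}(b) rules out a limit.
\end{proof}

\section{Sequences with arbitrarily many hubs}\label{sec:main}

We first represent the limiting profiles by an operator that acts only on continuous functions. The construction follows the proof of Theorem~\ref{thm:BS}, with rational polynomials used as in \cite{ST}. As long as we keep the supremum norm on the domain, no equicontinuity assumption is needed.

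\begin{proposition}\label{prop:model}
Let $(A_n)$ be Cauchy, let $J$ be a countable set, and let $u_{n,j}\in B(\mu_n)$ be given for all $n$ and $j\in J$. Then there are a countable set $I\supseteq J$, a Borel probability measure $\mu$ on $K=[-1,1]^I$, a continuous linear map $T\colon C(K)\to L^0(\mu)$, and measurable maps $\theta_n\colon\Omega_n\to K$ with $j$th coordinate $u_{n,j}$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Along one subsequence, for all $k$ and all $f_1,\dots,f_k\in C(K)$,
\begin{equation}\label{eq:model}
\cD\big(\theta_n,A_n(f_1\circ\theta_n),\dots,A_n(f_k\circ\theta_n)\big)\to\cD(\mathrm{id}_K,Tf_1,\dots,Tf_k)
\end{equation}
weakly on $K\times\R^k$.
\item The laws $\cD(f_1,\dots,f_k,Tf_1,\dots,Tf_k)$ with all $f_i$ in the unit ball of $C(K)$ form a dense subset of $X_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $k$, fix a countable dense subset of $X_k$. For each $\eta$ in it, take $k$ new indices $i_1,\dots,i_k$ and functions $u_{n,i_1},\dots,u_{n,i_k}\in B(\mu_n)$ with $\cD_{A_n}(u_{n,i_1},\dots,u_{n,i_k})\to\eta$. Let $I_0$ consist of $J$ and all these indices.

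Given $I_r$, consider each polynomial $P$ with rational coefficients in the variables $x_i$, $i\in I_r$, that has not yet been treated. Add a new index $[P]$ for it, and put
\[
u_{n,[P]}=\tanh\big(A_n\big(P((u_{n,i})_{i\in I_r})\big)\big).
\]
This defines $I_{r+1}$. Let $I=\bigcup_rI_r$ and $\theta_n=(u_{n,i})_{i\in I}$, using representatives with values in $[-1,1]$. The space $K$ is compact and metrisable, so along a subsequence $\cD(\theta_n)$ converges to some $\mu$.

Write $\norm{\cdot}$ for the supremum norm on $K$. For a rational polynomial $P$ and $t>0$, the portmanteau theorem gives
\begin{equation}\label{eq:tail}
\mu\big(|x_{[P]}|>\tanh t\big)\leq\liminf_n\mu_n\big(|A_n(P\circ\theta_n)|>t\big)\leq\tau(t/\norm{P}).
\end{equation}
By Lemma~\ref{lem:tight}, $|x_{[P]}|<1$ almost everywhere. So $TP:=\artanh x_{[P]}$ is defined and continuous at $\mu$-almost every point, and the continuous mapping theorem gives \eqref{eq:model} for rational polynomials.

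A linear relation between outputs defines a closed set, so it survives in the limit. Hence $T$ is $\mathbb{Q}$-linear. By \eqref{eq:tail}, $\mu(|TP|>t)\leq\tau(t/\norm{P})$, so $T$ is uniformly continuous as a map into $L^0(\mu)$. By the Stone--Weierstrass theorem, it extends to a continuous linear map on $C(K)$. For $f\in C(K)$, the bound
\[
\mu_n\big(|A_n((f-P)\circ\theta_n)|>t\big)\leq\tau(t/\norm{f-P})
\]
is uniform in $n$, so \eqref{eq:model} extends to all continuous functions by approximation.

By (a), the laws in (b) belong to $X_k$. The coordinate functions indexed by $I_0\setminus J$ produce the dense subset we started with.
\end{proof}

In general, $T$ does not descend to $L^\infty(\mu)$, because $Tf$ can depend on the values of $f$ on a $\mu$-null set. We now separate this dependence from the rest.

\begin{defi}[hub pair]
A \emph{hub pair} $(R,H)$ consists of standard probability spaces $(\Omega,\mu)$ and $(Y,\sigma)$ and normal maps $R\colon L^\infty(\mu)\to L^0(\mu)$ and $H\colon L^\infty(\sigma)\to L^0(\mu)$. Its $k$-profile is
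\[
\cS_k(R,H)=\big\{\cD(f_1,\dots,f_k,Rf_1+Hh_1,\dots,Rf_k+Hh_k):f_i\in B(\mu),\ h_i\in B(\sigma)\big\}.
\]
It \emph{represents} a Cauchy sequence if $\overline{\cS_k(R,H)}=X_k$ for all $k$.
\end{defi}

\begin{theorem}\label{thm:structure}
Every Cauchy sequence $(A_n)$ of $P$-operators is represented by a hub pair $(R,H)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The sequence has hubs if and only if $H\neq0$. It collapses if and only if $L^\infty(\mu)$ is finite-dimensional.
\item If all $A_n$ are positivity-preserving, then so are $R$ and $H$.
\item If all $A_n$ are $c$-regular, then $R\one+H\one=c\one$.
\item We have $\norm{Rf+Hh}_1\leq M$ for $f\in B(\mu)$ and $h\in B(\sigma)$. If $M<\infty$ and all $A_n$ are self-adjoint, then $R$ is a self-adjoint $P$-operator.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:tight} and~\ref{lem:NM}, for every $m\geq1$ there are a constant $C_m$ and sets $S_{n,m}\subseteq\Omega_n$ with
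\begin{equation}\label{eq:Snm}
\mu_n(S_{n,m})\geq1-\tfrac1m\quad\text{and}\quad\norm{\chi_{S_{n,m}}A_n}_{\infty\to2}\leq C_m\quad\text{for all }n.
\end{equation}
Apply Proposition~\ref{prop:model} to any countable family that includes the functions $\chi_{S_{n,m}}$. Let $s_m\in C(K)$ be the coordinate with $s_m\circ\theta_n=\chi_{S_{n,m}}$. By \eqref{eq:model} and the portmanteau theorem,
\[
\mu(s_m=1)\geq1-\tfrac1m\quad\text{and}\quad\norm{s_mTf}_{L^2(\mu)}\leq C_m\norm{f}\quad\text{for }f\in C(K).
\]

\emph{Extending $T$.} Apply Theorem~\ref{thm:GT} to the form $(f,g)\mapsto\int s_m(Tf)g\,d\mu$ on $C(K)\times L^\infty(\mu)$. We obtain a probability measure $\lambda_m$ on $K$ with
\begin{equation}\label{eq:control}
\norm{s_mTf}_{L^1(\mu)}\leq K_GC_m\norm{f}_{L^2(\lambda_m)}.
\end{equation}
As $K$ is uncountable, there is a point $z\in K$ with $\mu(\{z\})=0$. Put
\[
\lambda=\mu+\delta_z+\sum_{m\geq1}2^{-m}\lambda_m.
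\]
If continuous functions $f_j$ tend to $0$ in $L^2(\lambda)$, then $s_mTf_j\to0$ in $L^1(\mu)$ for every $m$, and so $Tf_j\to0$ in measure. Since $C(K)$ is dense in $L^2(\lambda)$, the map $T$ induces a continuous linear map $L^2(\lambda)\to L^0(\mu)$, which we also call $T$. By Fatou's lemma, it still satisfies \eqref{eq:control}.

\emph{Splitting $T$.} Fix a Borel version of $d\mu/d\lambda$. Let $\Omega$ be the set where it is positive, and let $Y=K\setminus\Omega$. Then $\mu(\Omega)=1$, and $\mu$ and $\lambda$ are equivalent on $\Omega$. As $z\in Y$, we can normalise $\lambda|_Y$ to a probability measure $\sigma$. Restriction to $\Omega$ and to $Y$ identifies the unit ball $B(\lambda)$ of $L^\infty(\lambda)$ with $B(\mu)\times B(\sigma)$. Define
\[
Rf=T(f\chi_\Omega),\qquad Hh=T(h\chi_Y).
\]
A bounded sequence that tends to $0$ in measure on $(\Omega,\mu)$ or on $(Y,\sigma)$ tends to $0$ in $L^2(\lambda)$ when extended by zero. So $R$ and $H$ are normal.

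The set $\cS_k(R,H)$ is the image of $B(\lambda)^k$ under the map
\[
(g_1,\dots,g_k)\mapsto\cD(g_1,\dots,g_k,Tg_1,\dots,Tg_k),
\]
where the law is taken with respect to $\mu$. This map is continuous on $L^2(\lambda)^k$. By truncation, the unit ball of $C(K)$ is $L^2(\lambda)$-dense in $B(\lambda)$. Proposition~\ref{prop:model}(b) now gives $\overline{\cS_k(R,H)}=X_k$.

\emph{Properties (a)--(c).} If $\cD(f_j,Rf_j+Hh_j)\to\delta_0\times\nu$, then $f_j\to0$ and hence $Rf_j\to0$ in measure, so $\cD(Hh_j)\to\nu$. Conversely, $\delta_0\times\cD(Hh)\in X_1$ for all $h\in B(\sigma)$. Thus
\begin{equation}\label{eq:fibre}
\{\nu:\delta_0\times\nu\in X_1\}=\overline{\{\cD(Hh):h\in B(\sigma)\}}.
\end{equation}
Together with \eqref{eq:hubs} and Lemma~\ref{lem:marginals}, this proves (a). In case (b), \eqref{eq:model} gives $Tf\geq0$ for continuous $f\geq0$, and these functions are dense in the positive cone of $L^2(\lambda)$. In case (c), \eqref{eq:model} gives $T\one=c\one$.

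\emph{Property (d).} The bound holds because $\cD(f,Rf+Hh)\in X_1$. Suppose that $M<\infty$ and all $A_n$ are self-adjoint. For $f,g\in C(K)$, consider the functions
\[
A_n\big((s_mf)\circ\theta_n\big)\cdot\big((s_mg)\circ\theta_n\big).
\]
Their integrals are symmetric in $f$ and $g$. They are bounded in $L^2$ by \eqref{eq:Snm}, and they converge in law to $T(s_mf)s_mg$ by \eqref{eq:model}. So the integrals converge, and
\[
\int T(s_mf)\,s_mg\,d\mu=\int T(s_mg)\,s_mf\,d\mu.
\]
By \eqref{eq:control} and dominated convergence, both sides are $L^2(\lambda)$-continuous on $B(\lambda)^2$. The identity therefore holds on all of $B(\lambda)^2$. For $f$ and $g$ vanishing on $Y$, it reads
\[
\int R(s_mf)\,s_mg\,d\mu=\int R(s_mg)\,s_mf\,d\mu.
\]
As $m\to\infty$, we have $s_m\to\one$ boundedly in $\mu$-measure. By normality and the uniform integrability in Lemma~\ref{lem:UI}, $R(s_mf)\to Rf$ and $R(s_mg)\to Rg$ in $L^1(\mu)$. So $R$ is self-adjoint.
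\end{proof}

To turn a hub pair into a single operator, we need to read $h$ off from $f$ in a way that places no real constraint on $f$. The next lemma does this for a whole space of hubs at once. Its map $\Phi$ takes over the role of $\phi_\cU$.

\begin{lemma}\label{lem:Phi}
Let $L^\infty(\mu)$ be infinite-dimensional and let $(Y,\sigma)$ be a standard probability space. There is a positivity-preserving linear map $\Phi\colon L^\infty(\mu)\to L^\infty(\sigma)$ with $\Phi\one=\one$ and the following property. For all $f\in B(\mu)$ and $h\in B(\sigma)$, there are $f^1,f^2,\ldots\in B(\mu)$ with
\[
\mu(f^r\neq f)\to0\qquad\text{and}\qquad\Phi f^r=h\ \text{ for all }r.
\]
If $f,h\geq0$, then we can take $f^r\geq0$.
\end{lemma}
\begin{proof}
Let $\mathcal{Q}_1,\mathcal{Q}_2,\dots$ be successively finer finite Borel partitions of $Y$ which generate the Borel $\sigma$-algebra, with null cells discarded. Choose pairwise disjoint sets $E_{m,Q}\subseteq\Omega$ of positive measure, one for each $m\geq1$ and $Q\in\mathcal{Q}_m$. Put
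\[
\Phi_mf=\sum_{Q\in\mathcal{Q}_m}\Big(\frac{1}{\mu(E_{m,Q})}\int_{E_{m,Q}}f\,d\mu\Big)\chi_Q.
\]
Let $\Phi f$ be the weak-$*$ limit of the bounded sequence $(\Phi_mf)_m$ along a fixed non-principal ultrafilter on $\mathbb{N}$. Like each $\Phi_m$, the map $\Phi$ is linear, preserves positivity and sends $\one$ to $\one$.

Given $f$ and $h$, let $f^r$ equal $\sigma(Q)^{-1}\int_Qh\,d\sigma$ on each $E_{m,Q}$ with $m\geq r$, and let it equal $f$ elsewhere. The sets $E_{m,Q}$ are disjoint, so $\mu(f^r\neq f)\to0$. For $m\geq r$, the function $\Phi_mf^r$ is the conditional expectation of $h$ given $\mathcal{Q}_m$. By the martingale convergence theorem, it tends to $h$ almost everywhere as $m\to\infty$. Being bounded, it also converges weak-$*$, so $\Phi f^r=h$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(R,H)$ represent a Cauchy sequence with $M<\infty$, and let $\Phi$ be as in Lemma~\ref{lem:Phi}. Then for every measurable $u\colon Y\to\{-1,1\}$, the operator
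\[
A^uf:=Rf+H(u\cdot\Phi f)
\]
is a limit of the sequence.
\end{proposition}
\begin{proof}
Since $\Phi$ preserves positivity and $\Phi\one=\one$, it maps $B(\mu)$ into $B(\sigma)$. So $\cS_k(A^u)\subseteq\cS_k(R,H)$, and in particular $\norm{A^u}_{\infty\to1}\leq M$. Conversely, let $f_i\in B(\mu)$ and $h_i\in B(\sigma)$ for $i\leq k$. Apply Lemma~\ref{lem:Phi} to $f_i$ and $uh_i$ to obtain functions $f_i^r$. As $r\to\infty$, normality of $R$ gives
\[
f_i^r\to f_i\qquad\text{and}\qquad A^uf_i^r=Rf_i^r+Hh_i\to Rf_i+Hh_i
\]
in measure. So the joint laws converge, and $\cS_k(R,H)\subseteq\overline{\cS_k(A^u)}$.
\end{proof}

We can now prove the first two results announced in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i) and (ii) are necessary by Lemmas~\ref{lem:norms} and~\ref{lem:ii}(b). Assume that they hold, and take $(R,H)$ from Theorem~\ref{thm:structure}. If there are no hubs, then $H=0$ and $R$ is a limit. Otherwise the sequence does not collapse, so $L^\infty(\mu)$ is infinite-dimensional, and $R+H\Phi$ is a limit by Lemma~\ref{lem:Phi} and Proposition~\ref{prop:limit}. In both cases, the remaining claims follow from Theorem~\ref{thm:structure}(b) and (c), since $\Phi$ preserves positivity and $\Phi\one=\one$.
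\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Take $(R,H)$ from Theorem~\ref{thm:structure}, and let $A$ be any limit.

(a) Here $H=0$, so $A$ is weakly equivalent to the normal $P$-operator $R$. Given $f$ and $g$ in the unit ball of the domain of $A$, choose $f_j,g_j\in B(\mu)$ with $\cD_R(f_j,g_j)\to\cD_A(f,g)$.

If all $A_n$ are self-adjoint, the functions $(Rf_j)g_j-(Rg_j)f_j$ have integral $0$. They are uniformly integrable by Lemma~\ref{lem:UI}, so their limit in law, $(Af)g-(Ag)f$, also has integral $0$.

If all $A_n$ are positivity-preserving and $f\geq0$, then $\min(f_j,0)\to0$ in measure. So $Rf_j\geq R\min(f_j,0)\to0$ in measure, which gives $Af\geq0$.

If all $A_n$ are $c$-regular and $f=\one$, then $f_j\to\one$ in measure. So $Rf_j\to R\one=c\one$ in measure, which gives $A\one=c\one$.

(b) Suppose that $A$ is self-adjoint. Then $\norm{Af}_1=\sup_{\norm{g}_\infty\leq1}\int f\,Ag$, and the functions $Ag$ here are uniformly integrable by Lemma~\ref{lem:UI}. Hence $A$ is normal, contradicting Lemma~\ref{lem:ii}(a).

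By Theorem~\ref{thm:main}, the sequence does not collapse, so the limits $A^u$ of Proposition~\ref{prop:limit} are available. Suppose that $A^{\one}$ and $A^{-\one}$ both preserve positivity. For $0\leq h\leq\one$, Lemma~\ref{lem:Phi} with $f=0$ gives functions $f^r\geq0$ with $0\leq A^{\pm\one}f^r\to\pm Hh$ in measure. So $Hh=0$ for all such $h$, contradicting $H\neq0$.

Finally, suppose that every $A^u$ is $c$-regular. Then $2Hu=A^u\one-A^{-u}\one=0$ for all $u$. The functions $u$ span the simple functions, so again $H=0$, a contradiction.
\end{proof}

\begin{corollary}
Let $p,q\in[1,\infty]$ and $0\leq C<\infty$. The $P$-operators with $\norm{A}_{p\to q}\leq C$ that act on atomless or on finite uniform spaces form a compact metric space modulo weak equivalence. So do the positivity-preserving ones among them.
\end{corollary}
\begin{proof}
Take a sequence of such operators. If some finite size occurs infinitely often, then a subsequence of matrices converges entrywise, and hence in $d_M$, to a matrix in the same class. Otherwise, use $\norm{\cdot}_{\infty\to1}\leq\norm{\cdot}_{p\to q}$ and Lemma~\ref{lem:tight} to pass to a Cauchy subsequence. It satisfies (i) and (ii) by Lemmas~\ref{lem:norms} and~\ref{lem:ii}(c). The limit given by Theorem~\ref{thm:main} preserves positivity if the terms do. It has $(p,q)$-norm at most $C$ by Lemma~\ref{lem:norms}, and its space is atomless by Lemmas~\ref{lem:ii}(c) and~\ref{lem:marginals}.
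\end{proof}

For example, take any sequence of graphs with at least one edge, of any density, and divide each adjacency matrix by the average degree. Some subsequence then converges to a positivity-preserving $P$-operator.

Although the construction of $(R,H)$ involved many choices, the part $R$ is determined by the sequence.

\begin{proposition}\label{prop:unique}
If $(R,H)$ and $(R',H')$ represent the same Cauchy sequence and $M<\infty$, then $R$ and $R'$ are weakly equivalent.
\end{proposition}
\begin{proof}
Let $\psi(t)=\sqrt{1+t^2}$. Identity \eqref{eq:fibre} holds for every representing pair. So by lower semicontinuity, the suprema of $\int\psi(Hh)\,d\mu$ and of $\int\psi(H'h')\,d\mu'$ over the unit balls have a common value $\beta\leq1+M$.

Fix $f_1,\dots,f_k\in B(\mu)$ and $\delta>0$. The quantity $\psi(z+w)+\psi(z-w)-2\psi(z)$ is non-negative. By strict convexity, it is at least some $\gamma>0$ whenever $|z|\leq M/\delta$ and $|w|\geq\delta$. Choose $h\in B(\sigma)$ with $\int\psi(Hh)\,d\mu>\beta-\gamma\delta$.

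The $2k$ inputs $(f_i,h)$ and $(f_i,-h)$ give a law in $\cS_{2k}(R,H)$. It is the limit of a sequence of laws in $\cS_{2k}(R',H')$, given by inputs $(f_i^+,h_i^+)$ and $(f_i^-,h_i^-)$. We suppress the index of this sequence. Then $f_i^+-f_i^-\to0$ in measure, and hence $R'(f_i^+-f_i^-)\to0$ in measure. Put
\[
z_i=\tfrac12H'(h_i^+-h_i^-),\qquad w_i=\tfrac12H'(h_i^++h_i^-).
\]
Taking half-differences and half-sums of the outputs, we get $\cD(z_i)\to\cD(Hh)$ and
\[
\cD(f_1^+,\dots,f_k^+,R'f_1^++w_1,\dots,R'f_k^++w_k)\to\cD_R(f_1,\dots,f_k).
\]
So eventually $\int\psi(z_i)\,d\mu'>\beta-\gamma\delta$. On the other hand, $z_i\pm w_i=H'(\pm h_i^\pm)$, so $\int\psi(z_i\pm w_i)\,d\mu'\leq\beta$. It follows that $\mu'(|z_i|\leq M/\delta,\ |w_i|\geq\delta)\leq2\delta$. As $\norm{z_i}_1\leq M$, Markov's inequality gives $\mu'(|w_i|\geq\delta)\leq3\delta$.

Thus $\cD_R(f_1,\dots,f_k)$ is at distance at most $3k\delta$ from $\cS_k(R')$. Letting $\delta\to0$ gives $\cS_k(R)\subseteq\overline{\cS_k(R')}$, and the claim follows by symmetry.
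\end{proof}

\section{The case of graphs}\label{sec:graphs}

For adjacency operators, the map $T$ of Proposition~\ref{prop:model} sums over finite neighbourhoods. The splitting $K=\Omega\cup Y$ then sorts the neighbours of each point into ordinary vertices and hubs.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The convergence of the degree distributions and the criterion for a limit follow from Theorem~\ref{thm:main} and Lemmas~\ref{lem:degrees} and~\ref{lem:ii}(c). Assume now that $M<\infty$.

For $m\geq1$, colour $V(G_n)$ uniformly at random with the $m^3$ colours $1/m^3,2/m^3,\dots,1$. The closed neighbourhood of a vertex of degree at most $m$ contains a repeated colour with probability at most $\binom{m+1}{2}m^{-3}\leq1/m$. So there is a colouring $\xi_{n,m}$ which is injective on the closed neighbourhoods of a proportion at least $1-1/m-\tau(m)$ of the vertices. Carry out the proof of Theorem~\ref{thm:structure} with these colourings among the prescribed functions. Let $\xi_m\in C(K)$ be the corresponding coordinates.

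Let $\cN$ be the space of finite sums of Dirac measures on $K$, with the weak topology. The measures of total mass $d$ form an open subset $\cN_d$ of $\cN$, which is compact because it is a continuous image of $K^d$. For $v\in V(G_n)$, put
\[
\kappa_n(v)=\sum_{vw\in E(G_n)}\delta_{\theta_n(w)}\in\cN.
\]
The degree distributions are tight, so along a further subsequence $\cD(\theta_n,\kappa_n)$ converges to a law $\pi$ on $K\times\cN$.

For $f\in C(K)$, we have $A_n(f\circ\theta_n)(v)=\int f\,d\kappa_n(v)$. Comparing with \eqref{eq:model}, we see that $\int f\,d\kappa=(Tf)(x)$ for $\pi$-almost all $(x,\kappa)$. A measure $\kappa$ is determined by its integrals over a countable dense subset of $C(K)$. So the conditional law of $\kappa$ given $x$ is almost surely concentrated on one point $\kappa_x$, which we can take to be a Borel function of $x$. Thus
\begin{equation}\label{eq:kernel}
(Tf)(x)=\int f\,d\kappa_x\quad\text{for $\mu$-almost all }x.
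\end{equation}
The functions $f$ satisfying \eqref{eq:kernel} are closed under bounded pointwise limits, because $T$ is continuous on $L^2(\lambda)$. So \eqref{eq:kernel} holds for every bounded Borel $f$.

Next we exclude loops and multiple edges. Let $Z_m$ be the set of pairs $(x,\sum_{i\leq d}\delta_{y_i})$ for which the numbers $\xi_m(x),\xi_m(y_1),\dots,\xi_m(y_d)$ are pairwise at least $m^{-3}$ apart. It meets each $K\times\cN_d$ in a compact set, so it is closed. Hence $\pi(Z_m)\geq1-1/m-\tau(m)$, which tends to $1$. So for almost every $x$, the measure $\kappa_x$ is the counting measure of a finite set not containing $x$. Redefine $\kappa_x=0$ on the exceptional Borel null set.

The set $D=\{(x,y)\in\Omega\times K:\kappa_x(\{y\})\geq1\}$ is Borel, since $\{(\kappa,y):\kappa(\{y\})\geq1\}$ is closed in $\cN\times K$. Put $N=D\cap(\Omega\times Y)$ and $D'=D\cap\Omega^2$. By \eqref{eq:kernel},
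\[
(Rf)(x)=\sum_{y\in D'_x}f(y),\qquad(Hh)(x)=\sum_{y\in N_x}h(y)
\]
almost everywhere, for any bounded Borel representatives of $f$ and $h$.

Consider the measure $\rho(U)=\int|(U\cap D')_x|\,d\mu(x)$ on $\Omega^2$. On rectangles, $\rho(U_1\times U_2)=\int_{U_1}R\chi_{U_2}\,d\mu$. By Theorem~\ref{thm:structure}(d), $\rho$ is finite and symmetric. It is concentrated on $D'$, and therefore on
\[
E(\cG):=\{(x,y)\in D':(y,x)\in D'\}.
\]
So $\cG$ is a graphing with edge measure $\rho$, and its adjacency operator is $R$.

Finally, $\mu$ is atomless by Lemmas~\ref{lem:ii}(c) and~\ref{lem:marginals}. Lemma~\ref{lem:Phi} provides $\Phi$, and Proposition~\ref{prop:limit} with $u=\pm\one$ completes the proof.
\end{proof}

By Proposition~\ref{prop:unique}, the graphing constructed here is determined by $(G_n)$ up to weak equivalence.

Theorem~\ref{thm:Hru} builds its limits from a \emph{given} limit of $(G_n)$, and it is suggested in \cite[Remark 4.4]{Hru} that the separability used in its proof might be dispensable. Inequality \eqref{eq:GT1} confirms this.

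\begin{proposition}
Theorem~\ref{thm:Hru} holds without the assumption that $(\Omega,\mu)$ is separable.
\end{proposition}
\begin{proof}
By \cite[Proposition 4.2]{Hru}, the profiles $\cS_k(G_n^+)$ converge to the closure of the set of laws
\[
\cD(f_1,\dots,f_k,Af_1+a_1\one,\dots,Af_k+a_k\one),\qquad f_i\in B(\mu),\ a_i\in[-1,1].
\]
This set contains the $k$-profiles of the operators $A^\pm f=Af\pm\phi_\cU(f)\one$. We need to show that they are dense in it.

The measure $\mu$ is atomless by Lemmas~\ref{lem:ii}(c) and~\ref{lem:marginals}. Take $\ell$ as in \eqref{eq:GT1}. Halve $\Omega$ repeatedly, each time keeping a half on whose indicator $\ell$ is smallest. This gives sets $F_1\supseteq F_2\supseteq\dots$ with $\mu(F_r)=2^{-r}$ and $\ell(\chi_{F_r})\leq2^{-r}$. Let $\cU$ extend the filter that they generate.

Given $f\in B(\mu)$ and $a\in[-1,1]$, let $f^r$ equal $\pm a$ on $F_r$ and $f$ elsewhere. Then $\pm\phi_\cU(f^r)=a$, and $\norm{Af^r-Af}_1\leq2^{1-r/2}K_G\norm{A}_{\infty\to1}$. So $f^r\to f$ and $A^\pm f^r\to Af+a\one$ in $L^1(\mu)$. Applying this to each pair $(f_i,a_i)$ proves density.
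\end{proof}

\section{Two further questions}\label{sec:questions}

Theorem~\ref{thm:graphs} describes the limits of finite graphs, but it does not say which ways of attaching hubs to a graphing actually occur.

\begin{question}
Let $(R,H)$ be a hub pair in which $R$ is a graphing and $(Hh)(x)=\sum_{y\in N_x}h(y)$, with $\int|N_x|\,d\mu<\infty$. If $R$ is a limit of finite graphs, does $(R,H)$ represent a sequence of finite graphs?
\end{question}

Zucal \cite{Zuc} extended action convergence to multilinear operators in order to treat hypergraphs. Our splitting of $T$ relies on Grothendieck's theorem, which is specific to bilinear forms.

\begin{question}
Let $r\geq2$. Does every Cauchy sequence of uniformly bounded $r$-linear operators $(L^\infty)^r\to L^1$ on atomless spaces have a limit?
\end{question}

\begin{thebibliography}{10}

\bibitem{BS} Á.~Backhausz and B.~Szegedy. Action convergence of operators and graphs. \emph{Canad. J. Math.} 74(1):72--121, 2022. (Theorem 2.9 is Theorem 2.14 in arXiv:1811.00626.)

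\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{HLS} H.~Hatami, L.~Lovász and B.~Szegedy. Limits of locally--globally convergent graph sequences. \emph{Geom. Funct. Anal.} 24:269--296, 2014.

\bibitem{Hru} A.~Hrušková. Limits of action convergent graph sequences with unbounded $(p,q)$-norms. arXiv:2210.10720, 2022.

\bibitem{LS} L.~Lovász and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B} 96:933--957, 2006.

\bibitem{Mau} B.~Maurey. Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$. \emph{Astérisque} 11, 1974.

\bibitem{Nik} E.~M.~Nikishin. Resonance theorems and superlinear operators. \emph{Russian Math. Surveys} 25(6):125--187, 1970.

\bibitem{Pis} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} 49:237--323, 2012. arXiv:1101.4195.

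\bibitem{ST} D.~Sclosa and M.~Tanzi. Action convergence of nonlinear operators and coupled dynamics on graph limits. arXiv:2611.40918, 2026.

\bibitem{Zuc} G.~Zucal. Action convergence of general hypergraphs and tensors. arXiv:2308.00226, 2023.

\end{thebibliography}

\end{document}
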